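\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Ends admitting no metric with nonnegative scalar curvature]{On ends admitting no complete metric with nonnegative scalar curvature}
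\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a topological obstruction to complete metrics of nonnegative scalar curvature which is carried by the ends of an open manifold. In dimensions at most seven, if the scalar curvature is nonnegative outside a compact set, then every two-dimensional class cut out of a cross-section of the ends by one-dimensional cohomology classes is represented by spheres and tori. No uniform positivity, bounded geometry or tameness is assumed. In particular, the product of $\R^2$ with a closed surface of genus at least two has no complete metric of nonnegative scalar curvature. The proof rests on an existence theorem for non-compact area-minimizing hypersurfaces, which we derive from the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}

Which open manifolds carry a complete metric of positive scalar curvature (\emph{PSC}), and which carry one of uniformly positive scalar curvature (\emph{UPSC})? Above dimension three, the two questions are understood to very different degrees.

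The standard obstructions to complete PSC metrics are inherited from closed manifolds. This is so for $\T^n\#M$ \cite{CL}, for $N\times\R$ \cite{CRZ}, and for the open Schoen--Yau--Schick (SYS) manifolds of Shi, Wang, Wu and Zhu \cite{SWWZ}. The proofs use the sign of the curvature on a compact core which contains the relevant topology. Uniform positivity also restricts the ends, since in dimensions at most seven it produces an exhaustion by domains whose boundaries admit PSC \cite{Gr,CMM}. This is the reason for the codimension two obstructions to UPSC in \cite{GL,CRZ}, and for the conjecture of Rosenberg and Stolz \cite[Section 7]{RS} that $N\times\R^2$ has no complete UPSC metric when the closed manifold $N$ has no PSC metric. The example $\T^2\times\R^2$ shows that the word ``uniformly'' cannot simply be removed.

Much less is known about the ends of a complete PSC manifold. Lott \cite{Lott} considered the problem of deciding for which closed $Y$ the cylinder $Y\times[0,\infty)$ has a complete PSC metric. He gave examples, and remarked that at most one could expect $Y$ to have almost nonnegative scalar curvature in some sense. Relative to volume, this property holds for all three-dimensional graph manifolds. For ends of $3$-manifolds there are obstructions due to Chodosh, Lai and Xu \cite{CLX} and to Lott under geometric hypotheses, and You and Zhang recently excluded complete PSC metrics on open handlebodies of genus at least two (see \cite[Section 1]{Chen}). Chen \cite{Chen} points out that in dimensions at least four no compact manifold was known which has a PSC metric with minimal boundary and whose interior has no complete PSC metric.

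In this paper we carry out the Schoen--Yau descent \cite{SY} on the ends themselves. The result is an obstruction to nonnegative scalar curvature which applies even when the cross-section collapses with bounded curvature.

\subsection{SYS at infinity}
All coefficients are integral.

\begin{definition}
A class in $H_2(V)$ is \emph{toral} if it is a sum of classes represented by maps from $S^2$ and $\T^2$ to $V$. Otherwise it is \emph{non-toral}.
\end{definition}

\begin{definition}\label{def}
An $n$-manifold $M$ is \emph{SYS at infinity} if there are a closed domain $V\subset M$ with compact smooth boundary, an oriented finite cover $V'$ of $V$, and classes $\beta_1,\dots,\beta_{n-3}\in H^1(V')$ such that
\[
[\partial V']\frown(\beta_1\smile\dots\smile\beta_{n-3})\in H_2(V')
\]
is non-toral.
\end{definition}

The domain $V$ may have infinitely many ends and infinite topology. The following is the main theorem.

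\begin{theorem}\label{main}
Let $3\le n\le7$. An $n$-manifold which is SYS at infinity admits no complete metric whose scalar curvature is nonnegative outside a compact set.
\end{theorem}

The new cases are $n\ge4$. The examples and corollaries below are verified in Section~\ref{sec:ex}. In them $\Sigma$ denotes a closed orientable surface of genus at least two.

\begin{example}\label{ex1}
Let $N^{n-2}$ be a closed connected orientable manifold with a map of non-zero degree to $\Sigma\times\T^{n-4}$. Then $N\times\R^2$ is SYS at infinity. So is the complement of $N$ in any $n$-manifold in which it is embedded with trivial normal bundle, for instance $S^4\setminus\Sigma$.
\end{example}

\begin{example}\label{ex2}
Let $M\to M_0$ be a proper map of degree $\pm1$ between connected oriented manifolds. If $M_0$ is SYS at infinity, then so is $M$.
\end{example}

\begin{example}\label{ex3}
Let $M^n$ be oriented, let $\omega\in H^2_c(M)$ have zero image in $H^2(M)$, and let $\beta_1,\dots,\beta_{n-4}\in H^1(M)$. If $[M]\frown(\omega\smile\beta_1\smile\dots\smile\beta_{n-4})\in H_2(M)$ is non-toral, then $M$ is SYS at infinity.
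\end{example}

Thus for $0\le k\le3$, \emph{the manifold $\Sigma\times\T^k\times\R^2$ has no complete metric of nonnegative scalar curvature}. It is an open subset of the closed PSC manifold $\Sigma\times\T^k\times S^2$. It is also the interior of $\Sigma\times\T^k\times D^2$, which has a PSC metric with totally geodesic boundary, so it provides the examples missing in \cite{Chen} in dimensions four to seven. Its cross-section $\Sigma\times\T^{k+1}$ has zero simplicial volume and zero Yamabe invariant.

For such $N$, uniformity can also be removed from the codimension two obstruction of \cite{GL,CRZ}.

\begin{corollary}\label{cor1}
Let $4\le n\le7$ and let $N$ be as in Example~\ref{ex1}. Suppose that $N$ is embedded with trivial normal bundle in a connected $n$-manifold $M$, that $\pi_1(N)\to\pi_1(M)$ is injective, and that $\pi_2(N)\to\pi_2(M)$ is surjective. Then $M$ has no complete metric of nonnegative scalar curvature.
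\end{corollary}

In dimension four we settle Lott's problem for nonpositively curved cross-sections, and we decide which products of two open surfaces of finite type have complete PSC metrics.

\begin{corollary}\label{cor2}
Let $Y$ be a closed connected orientable $3$-manifold. If $Y\times[0,\infty)$ has a complete metric of nonnegative scalar curvature, then the Thurston norm of every finite cover of $Y$ vanishes identically. If $Y$ has a metric of nonpositive sectional curvature, then $Y\times[0,\infty)$ has a complete PSC metric if and only if $Y$ is flat.
\end{corollary}

\begin{corollary}\label{cor3}
Let $S_1,S_2$ be connected open orientable surfaces of finite type. Then $S_1\times S_2$ has a complete PSC metric if and only if one factor is a plane or both are cylinders.
\end{corollary}

\begin{remark}
The restriction $n\le7$ is used only for the regularity of minimizing hypersurfaces. We have not adapted the singular descent of \cite{BZ} to our setting. Corollary~\ref{cor2} leaves open the cross-sections whose Thurston norm vanishes in all finite covers, among them those modelled on $\mathrm{Sol}$ and $\widetilde{\mathrm{SL}}_2$.
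\end{remark}

\subsection{Minimizing hypersurfaces in open manifolds}
Gromov \cite[Section 5.10]{Gr} proposed to run the descent with complete non-compact hypersurfaces. As noted in \cite{SWWZ}, the difficulty is existence. If one minimizes area in a given relative homology class on larger and larger domains, nothing evidently bounds the number of sheets which cross a fixed compact set, and the class may be lost in the limit. Our second theorem removes this difficulty.

For a smooth map $\theta:X\to\R/\Z$ put
\[
\tilde X=\{(x,t)\in X\times\R:\theta(x)=t \bmod \Z\}.
\]
Let $\pi:\tilde X\to X$ be the projection, and regard $t$ as a function on $\tilde X$.

\begin{theorem}\label{exist}
Let $X$ be a Riemannian manifold without boundary, let $\theta:X\to\R/\Z$ be smooth, and let $K\subset X$ be compact. Then there are a constant $C$ and a set $E\subset\tilde X$, minimizing perimeter under compactly supported changes, which contains a neighborhood of $\pi^{-1}(K)\cap\{t\ge C\}$ and misses a neighborhood of $\pi^{-1}(K)\cap\{t\le-C\}$.
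\end{theorem}

There is no assumption on dimension, curvature or completeness. The part of $\partial E$ lying over $K$ is compact and is dual there to the class of $\theta$. We do not claim that $\partial E$ projects properly to all of $X$, and we will not need this.

\subsection{Idea of the proofs of Theorem \ref{main} and Theorem \ref{exist}}
To prove Theorem~\ref{exist} we choose the boundary values by a topological argument. Let $\cS$ be the compact symmetric set of least gradient functions $\varphi:X\to[-1,1]$ which have a definite size near $K$. For $\varphi\in\cS$ and $s\in[-1,1]$ we minimize $\int|Du+s\,d\theta|$ on a large domain, with boundary values $(1-|s|)\varphi$. Suppose that $u/s$ is very large near $K$ for every choice with $s\neq0$. Then all these minimizers, once normalized, are close to $\cS$. This gives an odd map from the suspension of $\cS$ to a small neighborhood of $\cS$, which the Borsuk--Ulam theorem forbids.

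Applying Theorem~\ref{exist} repeatedly reduces Theorem~\ref{main} to a complete weighted $3$-manifold, whose weighted scalar curvature is still nonnegative outside a \emph{compact} set. There we use the level set method of Stern \cite{St} and Bray--Stern \cite{BS}, with an equation $\Delta u=h|\nabla u|$ of the type introduced by Hirsch, Kazaras and Khuri \cite{HKK}. We follow the quantity $\int_{\{u=s\}}|\nabla u|^2$, as in \cite{MW,AMO,CL2}. If all level sets have negative Euler characteristic, this quantity is bounded away from zero. Completeness allows us to choose $h$ so that it is arbitrarily small on the outer boundary.

\subsection{Arrangement of this paper}
\begin{itemize}
\item Section 2 collects facts on odd maps, least gradient functions and weighted scalar curvature.
\item Section 3 proves Theorem~\ref{exist}.
\item Section 4 proves Theorem~\ref{main}.
\item Section 5 verifies the examples and corollaries.
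\end{itemize}

\section{Preliminary}

\subsection{Topological preliminaries}
We use a stabilized form of the Krasnoselskii genus, in the spirit of Conner and Floyd \cite{CF}. Let $\cH$ be a real Hilbert space, let $A=-A$ be a non-empty subset, and put $I=[-1,1]$. A \emph{$(k,m)$-map} on $A$ is a continuous map
\[
\Psi:A\times I^k\to\R^{k+m}\setminus\{0\}
\]
such that $\Psi(-\varphi,-y)=-\Psi(\varphi,y)$, and such that $\Psi(\varphi,y)$ is independent of $\varphi$ when $y\in\partial I^k$. Restricting $\Psi$ to $\{\pm\varphi\}\times I^k$ gives an odd map $S^k\to\R^{k+m}\setminus\{0\}$. Hence $m\ge1$ by the Borsuk--Ulam theorem. Let $\gamma(A)\in\{1,2,\dots,\infty\}$ be the infimum of the $m$ for which a $(k,m)$-map exists for some $k\ge0$. Clearly $\gamma$ is monotone under inclusion.

\begin{lemma}\label{genus}
\begin{enumerate}
\item If $A$ is compact and $0\notin A$, then $\gamma(A)<\infty$, and $A$ has a symmetric open neighborhood $\cU$ with $\gamma(\cU)=\gamma(A)$.
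\item Let $F:A\times I\to A'$ be continuous, with $F(-\varphi,-s)=-F(\varphi,s)$ and with $F(\varphi,\pm1)$ independent of $\varphi$. Then $\gamma(A)\le\gamma(A')-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are finitely many linear functionals with no common zero on $A$, so $\gamma(A)<\infty$. A $(k,m)$-map on $A$ extends to the closed set $(A\times I^k)\cup(\cH\times\partial I^k)$ by independence of $\varphi$. It then extends to a map $\cH\times I^k\to\R^{k+m}$ by Tietze's theorem. The odd part of this extension has no zero on $\cU\times I^k$ for a small symmetric neighborhood $\cU$ of $A$.

(2) If $\Psi$ is a $(k,m)$-map on $A'$, then $(\varphi,y,s)\mapsto\Psi(F(\varphi,s),y)$ is a $(k+1,m-1)$-map on $A$.
\end{proof}

\subsection{Functions of least gradient}
We refer to \cite{Gi} for functions of bounded variation. Let $U$ be a relatively compact open subset of a Riemannian manifold $X$. A function $\varphi\in BV(U)$ with $|\varphi|\le1$ is \emph{$\eps$-minimizing in $U$} if
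\[
|D\varphi|(U)\le|Dv|(U)+\eps
\]
whenever $v\in BV(U)$, $|v|\le1$, and $v-\varphi$ has compact support in $U$. In this case
\begin{equation}\label{cut}
\int\chi\,|D\varphi|\le\int\chi\,|Dv|+\int|\nabla\chi|\,|v-\varphi|+\eps
\end{equation}
for every compactly supported Lipschitz function $\chi:U\to[0,1]$ and every $v$ of bounded variation near the support of $\chi$. Indeed, truncating $v$ to $[-1,1]$ does not increase the right side, and then one compares $\varphi$ with $\chi v+(1-\chi)\varphi$.

Let $\cG(X)$ be the set of functions $X\to[-1,1]$ which are $0$-minimizing in every relatively compact open set. These are the functions of \emph{least gradient} bounded by one. The following compactness property is standard.

\begin{lemma}\label{compact}
Let $\varphi_j:X\to[-1,1]$. Suppose that for each relatively compact open $U$ there are $\eps_j\to0$ such that $\varphi_j$ is $\eps_j$-minimizing in $U$ for large $j$. Then a subsequence converges almost everywhere to an element of $\cG(X)$.
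\end{lemma}

\begin{proof}
Taking $v=0$ in \eqref{cut} gives local bounds in $BV$, hence a subsequential limit $\varphi$. By lower semicontinuity, $\varphi$ satisfies \eqref{cut} with $\eps=0$. Given a competitor $v$, take $\chi=1$ near the support of $v-\varphi$.
\end{proof}

We also use three classical facts \cite{BDG,Gi}. The superlevel sets of a least gradient function minimize perimeter. A perimeter-minimizing set $E$ satisfies $\vol(E\cap B_r(x))\ge cr^n$ for small $r$ unless it has measure zero near $x$, with constants locally uniform in $x$. Finally, for $n\le7$ its boundary is a smooth properly embedded hypersurface.

\subsection{Weighted scalar curvature}
For a smooth function $f$ on $(X,g)$ put
\[
\Sc_f=\Sc-2\Delta f-|\nabla f|^2 .
\]
For a hypersurface with unit normal $\nu$ and second fundamental form $A$, write $H=\Div\nu$ and $H_f=H+\partial_\nu f$. The next lemma is the weighted form of the warping argument of \cite{FCS,GL}.

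\begin{lemma}\label{descent}
Let $Z\subset X$ be a two-sided hypersurface without boundary which is a stable critical point of $\int_Ze^f$. Then there is $f'\in C^\infty(Z)$ such that $\Sc^Z_{f'}\ge\Sc_f|_Z$ for the induced metric.
\end{lemma}

\begin{proof}
We have $H_f=0$. By stability \cite{FCS}, on each component of $Z$ there is a positive function $w$ with
\[
-\Delta_Zw-\langle\nabla_Zf,\nabla_Zw\rangle\ge\big(|A|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)\big)w .
\]
Put $f'=f+\log w$. The identities $2\Ric(\nu,\nu)=\Sc-\Sc^Z+H^2-|A|^2$ and $\Delta f=\Delta_Zf+\nabla^2f(\nu,\nu)+H\partial_\nu f$ give
\[
\Sc^Z_{f'}\ge\Sc_f+H_f^2+|A|^2+|\nabla_Z\log w|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{exist}}

We may assume $K\ne\emptyset$. Let $\eta=d\theta$.

\medskip
\noindent\textbf{Step 1:} Choose the set of boundary values.
\medskip

The deck transformations of $\tilde X$ are isometries. Hence there are $r,\kappa>0$ and a relatively compact open set $B\subset X$ with the following properties for all $x\in\pi^{-1}(K)$:
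\begin{itemize}
\item[(a)] $\pi$ maps $B_r(x)$ injectively into $B$, and $|t-t(x)|\le1$ on $B_r(x)$;
\item[(b)] a perimeter-minimizing subset of $\tilde X$ which has volume less than $\kappa$ in $B_r(x)$ has measure zero near $x$.
\end{itemize}

Fix a smooth function $\zeta>0$ with $\int_X\zeta=1$, and let $\cH=L^2(X,\zeta\,d\vol)$. For $0<\delta<\vol B$ put
\[
\cS_\delta=\Big\{\varphi\in\cG(X):\int_B|\varphi|\ge\delta\Big\}.
\]
This set is symmetric, contains the constants $\pm1$, and does not contain $0$. It is compact in $\cH$ by Lemma~\ref{compact}. The function $\delta\mapsto\gamma(\cS_\delta)$ is monotone and integer-valued, so we can fix
\begin{equation}\label{equal}
0<\delta'<\delta<\min\{\vol B,\kappa/2\}\qquad\text{with}\qquad\gamma(\cS_{\delta'})=\gamma(\cS_\delta).
\end{equation}

\medskip
\noindent\textbf{Step 2:} Construct an odd family of approximate minimizers.
\medskip

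Let $U_1\subset U_2\subset\cdots$ be an exhaustion of $X$ by relatively compact open sets. Let $\chi_j:X\to[0,1]$ be smooth, compactly supported and equal to $1$ on $U_j$. For $(\varphi,s)\in\cS_\delta\times I$ put $\varphi_s=(1-|s|)\varphi$, and define on $\cH$
\[
\cE_{\varphi,s}(u)=\int\chi_j\,|Du+s\eta|+\int|\nabla\chi_j|\,|u-\varphi_s|+\eps_j\|u-\varphi_s\|_\cH^2 .
\]
The first term is taken over $\{\chi_j>0\}$, and it is $+\infty$ if $u$ is not locally of bounded variation there. By \eqref{cut} with $v=0$,
\[
\cE_{\varphi,s}(\varphi_s)\le M_j:=\int\big(|\nabla\chi_j|+\chi_j|\eta|\big).
\]
We choose $\eps_j>0$ so that $2\sqrt{\eps_jM_j}\le1/j$.

The functional $\cE_{\varphi,s}$ is lower semicontinuous and strongly convex, so it has a unique minimizer $u^j_{\varphi,s}$. This minimizer satisfies
\begin{equation}\label{small}
2\eps_j\|u^j_{\varphi,s}-\varphi_s\|_\cH\le1/j .
\end{equation}
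We claim the following.
\begin{itemize}
\item[(i)] $u^j_{-\varphi,-s}=-u^j_{\varphi,s}$, and $u^j_{\varphi,\pm1}$ is independent of $\varphi$.
\item[(ii)] The map $(\varphi,s)\mapsto u^j_{\varphi,s}\in\cH$ is continuous.
\item[(iii)] $u^j_{\varphi,0}=\varphi$.
\item[(iv)] If $U\subset U_j$ is open and $\xi\in BV(U)$ is bounded with compact support, then $u=u^j_{\varphi,s}$ satisfies
\begin{equation}\label{almost}
|Du+s\eta|(U)\le|Du+D\xi+s\eta|(U)+j^{-1}\sup|\xi| .
\end{equation}
\end{itemize}

Property (i) follows from uniqueness. For (ii), fix $j$. The minimizers lie in a bounded subset of $\cH$ by \eqref{small}. All the functionals are finite on the same set, and on bounded parts of it they satisfy
\[
|\cE_{\varphi,s}-\cE_{\varphi',s'}|\le C\big(|s-s'|+\|\varphi-\varphi'\|_\cH\big).
\]
Now (ii) follows from $\eps_j\|u-u^j_{\varphi,s}\|^2_\cH\le\cE_{\varphi,s}(u)-\min\cE_{\varphi,s}$.

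For (iii), let $\cE_{\varphi,0}(u)<\infty$. Apply \eqref{cut} with $v=u$ and $\chi=(\chi_j-\tau)_+$, and let $\tau\downarrow0$. This gives $\cE_{\varphi,0}(\varphi)\le\cE_{\varphi,0}(u)$.

For (iv), compare $u$ with $u+\tau\xi$. Use the convexity of the first term, divide by $\tau$, and let $\tau\downarrow0$. We obtain \eqref{almost} with the error term $2\eps_j\langle u-\varphi_s,\xi\rangle_\cH$, which is at most $j^{-1}\sup|\xi|$ by \eqref{small}.

\medskip
\noindent\textbf{Step 3:} Find a minimizer which is controlled on $B$.
\medskip

\noindent\textbf{Claim:} There is $C>0$ such that, for infinitely many $j$, some pair $(\varphi,s)$ with $s\ne0$ satisfies
\begin{equation}\label{good}
\int_B\tanh\frac{|u^j_{\varphi,s}|}{C|s|}\le\delta' .
\end{equation}

\noindent\emph{Proof of the claim.} Suppose not. Then there is a sequence $C_j\to\infty$ such that, for all large $j$, the inequality \eqref{good} with $C=C_j$ fails for every pair with $s\ne0$.

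Fix such a $j$ and write $u=u^j_{\varphi,s}$. The set $B\cap\{u\ne0\}$ has volume greater than $\delta'$. For $s\neq0$ this follows from the failure of \eqref{good}, and for $s=0$ from (iii) and $\delta>\delta'$. Hence there is a unique $L=L(\varphi,s)>0$ with
\[
\int_B\tanh\frac{|u|}{L}=\delta' .
\]
We have $L>C_j|s|$. The integral is continuous in $(u,L)$ and strictly decreasing in $L$, so $L$ is continuous on $\cS_\delta\times I$. Therefore
\[
F_j(\varphi,s)=\tanh(u/L)
\]
defines a continuous odd map $\cS_\delta\times I\to\cH$, which is independent of $\varphi$ for $s=\pm1$.

Next we show that $F=F_j(\varphi,s)$ is almost minimizing. Both $LF$ and $u-LF$ are nondecreasing Lipschitz functions of $u$, so the coarea formula gives
\[
|Du|=L|DF|+|D(u-LF)| .
\]
Let $v$ be a competitor for $F$ in an open set $U\subset U_j$, with $|v|\le1$. Apply \eqref{almost} to $\xi=L(v-F)$, for which $u+\xi=(u-LF)+Lv$. After cancelling $|D(u-LF)|(U)$ and dividing by $L$, we get
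\[
|DF|(U)\le|Dv|(U)+\frac{2}{C_j}\int_U|\eta|+\frac2j .
\]
Moreover $\int_B|F|=\delta'$. By Lemma~\ref{compact}, any sequence $F_j(\varphi_j,s_j)$ with $j\to\infty$ has a subsequence converging in $\cH$ to a point of $\cS_{\delta'}$.

Let $\cU$ be the neighborhood of $\cS_{\delta'}$ given by Lemma~\ref{genus}(1). By what we have just shown, $F_j$ takes its values in $\cU$ for large $j$. Lemma~\ref{genus}(2) gives $\gamma(\cS_\delta)\le\gamma(\cS_{\delta'})-1$. This contradicts \eqref{equal} and proves the claim.

\medskip
\noindent\textbf{Step 4:} Pass to the limit on $\tilde X$.
\medskip

For the indices and pairs given by the claim, put $v_j=u^j_{\varphi,s}/s$. By \eqref{almost} applied to $s\xi$,
\begin{equation}\label{almost2}
|Dv_j+\eta|(U)\le|Dv_j+D\xi+\eta|(U)+j^{-1}\sup|\xi| .
\end{equation}
Since $\tanh1>\frac12$, inequality \eqref{good} gives
\begin{equation}\label{measure}
\vol\big(B\cap\{|v_j|\ge C\}\big)\le2\delta'<\kappa .
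\end{equation}

Let $\Phi_j$ be the truncation of $t+v_j\circ\pi$ to $[-\frac12,\frac12]$. Passing from one sheet of $\tilde X$ to the next adds $1$ to $t$. The coarea formula therefore gives, on $U_j$,
\[
\pi_*(D\Phi_j)=Dv_j+\eta,\qquad\pi_*|D\Phi_j|=|Dv_j+\eta| .
\]
Let $\tilde U\subset\tilde X$ be relatively compact and open, and put $U=\pi(\tilde U)$. Let $m$ bound the number of points of $\tilde U$ in a fiber of $\pi$. Given a competitor $v$ for $\Phi_j$ in $\tilde U$ with $|v|\le1$, extend it by $\Phi_j$, and let $\xi$ be the sum of $v-\Phi_j$ over the fibers. Then $|\xi|\le2m$ and $Dv_j+D\xi+\eta=\pi_*(Dv)$. For large $j$, inequality \eqref{almost2} gives
\[
|D\Phi_j|(\pi^{-1}U)\le|Dv|(\pi^{-1}U)+2m/j .
\]
Both measures are finite and they agree outside $\tilde U$. Hence $\Phi_j$ is $(2m/j)$-minimizing in $\tilde U$.

By Lemma~\ref{compact}, a subsequence of the $\Phi_j$ converges almost everywhere to some $\Phi\in\cG(\tilde X)$. The set $E=\{\Phi>0\}$ minimizes perimeter, and so does its complement. Let $x\in\pi^{-1}(K)$ with $t(x)\ge C+2$. By (a) and \eqref{measure}, we have $\Phi_j=\frac12$ on $B_r(x)$ outside a set of volume at most $2\delta'$. Hence $\vol(B_r(x)\setminus E)<\kappa$ by Fatou's lemma, and by (b) the set $E$ has full measure near $x$. In the same way, $E$ has measure zero near $x$ if $t(x)\le-C-2$. After changing $E$ by a null set, the theorem follows with the constant $C+2$.\qed

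\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{three}
Let $(X,g)$ be a complete oriented $3$-manifold with compact boundary $Y$. Suppose that $\Sc_f\ge0$ outside a compact set for some $f\in C^\infty(X)$. Then $[Y]\in H_2(X)$ is toral.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. Suppose that $[Y]$ is non-toral. In particular, $X$ is non-compact.

The mean curvature of a surface for the metric $e^fg$ is $e^{-f/2}H_f$. Change $g$ near $Y$ so that a collar of $Y$ is foliated by surfaces parallel to $Y$ which are strictly convex for $e^fg$, with respect to the normal pointing out of $X$. Fix a compact set $K$ containing this collar, and $\Lambda>0$, such that $\Sc_f\ge-\Lambda\mathbf 1_K$. By completeness there is a smooth proper function $\rho:X\to[0,\infty)$ with $\rho=0$ on $K$ and $|\nabla\rho|\le1$.

Let $R\ge2$ and $\eps=2/R$. The constants $C_0,C_1,C_2$ below do not depend on $R$.

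\medskip
\noindent\textbf{Step 1:} Cut along minimal spheres.
\medskip

Let $\Omega=\{\rho\le R'\}$, where $R'>R$ is a regular value. Change $g$ in $\{\rho>R\}$ so that all of $\partial\Omega$ is strictly convex for $e^fg$.

We apply the geometric sphere theorem of Meeks and Yau \cite{MY}. It states that in a compact Riemannian $3$-manifold with convex boundary, $\pi_2$ is generated as a $\pi_1$-module by finitely many minimal spheres with disjoint images, each of which is an embedding or the double cover of an embedded projective plane. Take such a family in each component of $(\Omega,e^fg)$. By the maximum principle, the spheres miss $\partial\Omega$ and the collar of $Y$.

Cut $\Omega$ along their images, and let $P$ be the union of those components which meet both $Y$ and $\{\rho=R'\}$. Then
\[
\partial P=Y_{\rm in}\sqcup Y_{\rm out}\sqcup S,
\]
where $Y_{\rm in}\subset Y$, $Y_{\rm out}\subset\{\rho=R'\}$, and $S$ is a union of spheres. For the outward normal $\mathbf n$ we have $H_f=0$ on $S$ and $H_f>0$ on $Y_{\rm in}\cup Y_{\rm out}$. The discarded components show that $[Y]-[Y_{\rm in}]$ is a sum of spherical classes. So $[Y_{\rm in}]$ is non-toral in $X$, and $P\neq\emptyset$. We pull back all the data to $P$.

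\medskip
\noindent\textbf{Step 2:} Construct an almost harmonic function.
\medskip

For $\lambda\ge1$ put $h=\min\{\lambda,2/(R-\rho)\}$ on $\{\rho<R\}$, and $h=\lambda$ elsewhere. Then $h$ is Lipschitz, $|\nabla h|\le h^2/2$, and $h=\eps$ on $K$. For large $\lambda$ we also have
\begin{equation}\label{scal}
\Sc_f\ge-h^2-\Lambda\mathbf 1_K\quad\text{on }P .
\end{equation}
Consider the problem
\begin{equation}\label{pde}
\Delta u=h|\nabla u|,\qquad u|_{Y_{\rm in}}=1,\qquad u|_{Y_{\rm out}}=0,\qquad\partial_{\mathbf n}u|_S=0 .
\end{equation}
The maximum principle gives $0\le u\le1$. Elliptic estimates and interpolation then bound $u$ in $W^{2,q}$ for every $q<\infty$. The same holds with $\sigma h$ in place of $h$ for $\sigma\in[0,1]$, so a solution exists by the Leray--Schauder theorem (cf.\ \cite{HKK}). In the fixed collar of $Y$ we have $|\Delta u|\le|\nabla u|$. Boundary estimates there give $\int_{Y_{\rm in}}|\nabla u|\le C_0$, with $C_0$ independent of $R$ and $\lambda$.

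Multiply the equation by $h$ and by $h^2u$, and integrate by parts. Using $|\nabla h|\le h^2/2$ and $\partial_{\mathbf n}u\le0$ on $Y_{\rm out}$, we get
\[
\int_Ph^2|\nabla u|\le2C_0\eps,\qquad\int_Ph^2|\nabla u|^2\le C_0\eps^2 .
\]
Let $\xi$ be a vector field equal to $\mathbf n$ on $Y_{\rm out}$ and supported in $\{\rho>R\}\setminus S$. Integrating the divergence of $2\langle\xi,\nabla u\rangle\nabla u-|\nabla u|^2\xi$ gives
\[
\int_{Y_{\rm out}}|\nabla u|^2\le c(\xi)\,\lambda\int_{\{\rho>R\}}|\nabla u|^2\le c(\xi)\,C_0\eps^2/\lambda .
\]
Fix $\lambda$ so large that \eqref{scal} holds and the right side is less than $\eps^2$.

It is convenient to replace $u$ by a smooth function. Approximate the bounded field $h\nabla u/|\nabla u|$, taken to be zero where $\nabla u=0$, almost everywhere by smooth fields $\xi_i$ with $|\xi_i|\le h$. The solutions of $\Delta u_i=\langle\xi_i,\nabla u_i\rangle$ with the boundary conditions in \eqref{pde} are smooth and bounded in $W^{2,q}$. By uniqueness for the limiting linear problem, they converge to $u$ in $C^1$. From now on $u$ denotes one of these solutions, chosen so that
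\begin{equation}\label{est}
|\Delta u|\le h|\nabla u|,\qquad\int_Ph^2|\nabla u|\le3C_0\eps,\qquad\int_{Y_{\rm out}}|\nabla u|^2\le\eps^2 .
\end{equation}
Write $\Gamma_s=\{u=s\}$. By the strong maximum principle and the Hopf lemma, $0$ and $1$ are regular values, with $\Gamma_0=Y_{\rm out}$ and $\Gamma_1=Y_{\rm in}$. Each regular level set is a compact oriented surface which meets $S$ orthogonally along its boundary.

\medskip
\noindent\textbf{Step 3:} Show that $\chi(\Gamma_s)\le-1$ for every regular value $s\in(0,1)$.
\medskip

By the maximum principle, each component of $\{u>s\}$ meets $Y_{\rm in}$ and each component of $\{u<s\}$ meets $Y_{\rm out}$. Hence, given a component $\Gamma$ of $\Gamma_s$, there is a path in $P\setminus S$ from $Y_{\rm out}$ to $Y_{\rm in}$ which crosses $\Gamma$ exactly once.

Suppose that $\Gamma$ is a sphere or a disk. In the second case, cap it with a disk in $S$. We obtain a spherical class in $H_2(\Omega)$ which has intersection number $\pm1$ with the path. This is impossible, because the spheres of Step 1 generate all spherical classes and miss the path. So every component of $\Gamma_s$ has $\chi\le0$.

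If $\chi(\Gamma_s)=0$, then $\Gamma_s$ consists of tori and annuli. Capping the annuli with disks in $S$ gives a toral class. It differs from $\pm[Y_{\rm in}]$ by a combination of components of $S$, which is a contradiction.

\medskip
\noindent\textbf{Step 4:} Derive an inequality along the level sets.
\medskip

Put $p=|\nabla u|$. Where $p>0$, let $\nu=\nabla u/p$. Let $A$, $H$ and $\mathsf K$ be the second fundamental form, the mean curvature and the Gauss curvature of the level sets. The Bochner formula and the Gauss equation give Stern's identity
\[
2\Div\big(\nabla p-(\Delta u)\nu\big)=\frac{|\nabla^2u|^2-(\Delta u)^2}{p}+(\Sc-2\mathsf K)p .
\]
Put $J=\nabla p-(\Delta u)\nu-p\nabla f$. Then $\langle J,\nu\rangle=-pH_f$, and
\[
\frac2p\Div J=\frac{|\nabla^2u|^2-|\nabla p|^2-(\Delta u)^2}{p^2}+|\nabla f-\nabla\log p|^2+\Sc_f-2\mathsf K .
\]
We have $|\nabla^2u|^2-|\nabla p|^2\ge p^2|A|^2\ge p^2H^2/2$. The $\nu$-component of $\nabla f-\nabla\log p$ is $H_f-\Delta u/p$, whose square is at least $\frac34H_f^2-3h^2$. With \eqref{scal} and \eqref{est}, this gives
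\begin{equation}\label{point}
\frac2p\Div J\ge\frac12H^2+\frac34H_f^2-5h^2-\Lambda\mathbf 1_K-2\mathsf K .
\end{equation}
On $S$, the Neumann condition gives $\langle J,\mathbf n\rangle=-p\big(\langle\nabla_\nu\mathbf n,\nu\rangle+\partial_{\mathbf n}f\big)$. Since $S$ has zero weighted mean curvature, this equals $p\,k_g$, where $k_g$ is the geodesic curvature of $\partial\Gamma_s$ in $\Gamma_s$.

For regular values $s$ define
\[
Q(s)=-\int_{\Gamma_s}pH_f,\qquad w(s)=\int_{\Gamma_s}p^2,\qquad e(s)=\int_{\Gamma_s}h^2,\qquad a(s)=\operatorname{area}(\Gamma_s\cap K).
\]
To integrate \eqref{point} across critical points, put $p_\tau=(p^2+\tau^2)^{1/2}$ and
\[
J_\tau=\nabla p_\tau-(\Delta u)\nabla u/p_\tau-p_\tau\nabla f .
\]
The Bochner formula gives
\[
\Div J_\tau=\frac{|\nabla^2u|^2-|\nabla p_\tau|^2+\Ric(\nabla u,\nabla u)-(\Delta u)^2}{p_\tau}+\frac{\Delta u\,\langle\nabla u,\nabla p_\tau\rangle}{p_\tau^2}-\Div(p_\tau\nabla f).
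\]
Since $|\nabla p_\tau|\le|\nabla^2u|$ and $|\Delta u|\le\lambda p$, this is at least $-c\,(p_\tau+|\nabla^2u|)$, with $c$ independent of $\tau$. Also $\nabla^2u=0$ almost everywhere on $\{p=0\}$.

Apply the divergence theorem to $J_\tau$ between two regular levels $s_1<s_2$, and let $\tau\to0$. The boundary terms converge, and Fatou's lemma applies to the interior term. By \eqref{point}, the coarea formula, Sard's theorem and the Gauss--Bonnet theorem, we obtain
\begin{equation}\label{int}
2Q(s_2)-2Q(s_1)\ge\int_{s_1}^{s_2}\Big(\int_{\Gamma_s}\big(\tfrac12H^2+\tfrac34H_f^2\big)-5e-\Lambda a-4\pi\chi(\Gamma_s)\Big)ds .
\end{equation}

\medskip
\noindent\textbf{Step 5:} Bound $w(0)$ from below.
\medskip

The divergence theorem for the field $p\nabla u$ shows that $w$ extends to an absolutely continuous function on $[0,1]$, with $w'=\int_{\Gamma_s}(2\Delta u-pH)$. Put $z=(w+\eps^2)^{1/2}$. By the Cauchy--Schwarz inequality,
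\[
|z'|\le\frac12\Big(\int_{\Gamma_s}H^2\Big)^{1/2}+e^{1/2},\qquad Q^2\le z^2\int_{\Gamma_s}H_f^2 .
\]
The first inequality implies $\frac12\int_{\Gamma_s}H^2\ge\frac32z'^2-6e$. By \eqref{int} and Step 3, on the set of regular values $2Q$ is the sum of a nondecreasing function and a primitive of the integrable function
\[
G=\tfrac32z'^2+\tfrac34Q^2/z^2+4\pi-\Lambda a-11e .
\]
We have $\nu=-\mathbf n$ on $Y_{\rm out}$ and $\nu=\mathbf n$ on $Y_{\rm in}$, so $Q(0)\ge0\ge Q(1)$. Using $2|Qz'|/z\le\frac34Q^2/z^2+\frac43z'^2$, we find
\begin{equation}\label{final}
0\ge\frac{2Q(1)}{z(1)}-\frac{2Q(0)}{z(0)}\ge\int_0^1\Big(\frac Gz-\frac{2Qz'}{z^2}\Big)ds\ge\int_0^1\frac{\frac16z'^2+4\pi-\Lambda a-11e}{z}\,ds .
\end{equation}

It remains to estimate the two negative terms. Since $z\ge\eps$, the coarea formula and \eqref{est} give $\int_0^1e/z\le3C_0$. Next, $\Lambda a\le2\pi+C_1a^{3/2}$ for a constant $C_1=C_1(\Lambda)$. H\"older's inequality gives $a^{3/2}\le z\int_{\Gamma_s\cap K}p^{-1}$, so $\int_0^1a^{3/2}/z\le\vol K$. Hence \eqref{final} yields
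\[
\int_0^1\frac{\frac16z'^2+2\pi}{z}\,ds\le C_2:=33C_0+C_1\vol K .
\]
In particular $\max z\ge2\pi/C_2$. Since $\frac16z'^2+2\pi\ge|z'|$, the oscillation of $\log z$ is at most $C_2$. Therefore
\[
z(0)\ge2\pi C_2^{-1}\exp(-C_2).
\]
On the other hand, \eqref{est} gives $z(0)\le\sqrt2\,\eps=2\sqrt2/R$. This is a contradiction for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the following by induction on $n$.

\medskip
\noindent\textbf{Claim:} Let $3\le n\le7$. Let $(X^n,g)$ be a complete oriented manifold without boundary, possibly disconnected, with $\Sc_f\ge0$ outside a compact set for some $f\in C^\infty(X)$. Let $V\subset X$ be a closed domain with compact smooth boundary $Y$, and let $\beta_1,\dots,\beta_{n-3}\in H^1(X)$. Then $[Y]\frown(\beta_1\smile\dots\smile\beta_{n-3})$ is toral in $H_2(X)$.
\medskip

For $n=3$ this is Proposition~\ref{three}, applied to $V$.

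Let $n\ge4$, and represent $\beta_1$ by a smooth map $\theta:X\to\R/\Z$. Choose a compact set $K$ which contains $\{\Sc_f<0\}$ and a two-sided collar of $Y$. Apply Theorem~\ref{exist} with the metric $e^{2f/(n-1)}g$, and put $Z=\partial E\subset\tilde X$.

Since $n\le7$, the hypersurface $Z$ is smooth, two-sided and properly embedded. It is therefore oriented, and complete for the metric induced by $g$. It minimizes $\int e^f$, and $Z\cap\pi^{-1}(K)$ is compact. By Lemma~\ref{descent} there is a function $f'$ with $\Sc^Z_{f'}\ge0$ outside this compact set.

Move $Y$ within its collar so that it is transverse to $\pi|_Z$. Then $Z\cap\pi^{-1}(V)$ is a closed domain in $Z$ with compact smooth boundary $Y_Z=Z\cap\pi^{-1}(Y)$. Let $c$ be a regular value of $t$ on $\pi^{-1}(Y)$. Inside $\pi^{-1}(Y)$, the sets $E$ and $\{t>c\}$ differ by a relatively compact set, so their boundaries are homologous. The second boundary projects diffeomorphically onto a regular fiber of $\theta|_Y$. Hence
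\[
\pi_*[Y_Z]=\pm[Y]\frown\beta_1 .
\]
By induction, $[Y_Z]\frown\pi^*(\beta_2\smile\dots\smile\beta_{n-3})$ is toral in $H_2(Z)$. Its image in $H_2(X)$ is toral as well, and this proves the claim.

Now suppose that $M$ has a complete metric with $\Sc\ge0$ outside a compact set. Let $V'$ and $\beta_1,\dots,\beta_{n-3}$ be as in Definition~\ref{def}. Let $X$ be the double of $V'$, with the doubled metric smoothed near $\partial V'$, and take $f=0$. Pull the classes $\beta_i$ back by the folding map $X\to V'$, apply the claim, and push forward by the same map. We conclude that $[\partial V']\frown(\beta_1\smile\dots\smile\beta_{n-3})$ is toral in $H_2(V')$, a contradiction.
\end{proof}

\section{Examples of manifolds which are SYS at infinity}\label{sec:ex}

Continuous maps send toral classes to toral classes. Every map from $S^2$ or $\T^2$ to $\Sigma$ has degree zero. So a class with non-zero image in $H_2(\Sigma)$ under some map is non-toral.

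\begin{proof}[Verification of Example \ref{ex1}]
In both cases there is a closed domain $V\cong N\times S^1\times[0,\infty)$. It maps to $\Sigma\times\T^{n-3}$, with non-zero degree on $\partial V$. Let the $\beta_i$ be the pull-backs of the standard generators of $H^1(\T^{n-3})$. The resulting class maps to a non-zero multiple of $[\Sigma]$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex2}]
Let $V_0\subset M_0$ be as in Definition~\ref{def}. After a proper homotopy, the map is smooth and transverse to $\partial V_0$. Let $V$ be the preimage of $V_0$, and pull back the finite cover and the classes. Then $[\partial V']$ maps to $\pm[\partial V_0']$, and the assertion follows from the naturality of the cap product.
\end{proof}

\begin{proof}[Verification of Example \ref{ex3}]
Let $D$ be a large compact smooth domain and $V=\overline{M\setminus D}$, so that $\omega$ is represented in $H^2(M,V)$. Since $\omega$ vanishes in $H^2(M)$, it is the coboundary of a class $\alpha\in H^1(V)$. By Poincar\'e--Lefschetz duality on $D$, the image of $[\partial V]\frown\alpha$ in $H_{n-2}(M)$ is $\pm[M]\frown\omega$. So the classes $\alpha,\beta_1,\dots,\beta_{n-4}$ satisfy Definition~\ref{def}.
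\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\bar M$ be the cover of $M$ with fundamental group $\pi_1(N)$. Then $N$ lifts to $\bar M$, and the inclusion $N\to\bar M$ is $2$-connected. Hence $\bar M$ is orientable, and $H^2(\bar M)\to H^2(N)$ is injective.

Let $\omega\in H^2_c(\bar M)$ be dual to $N$. Its restriction to $N$ is the Euler class of the normal bundle, which is zero. So $\omega$ vanishes in $H^2(\bar M)$. The map $N\to\Sigma\times\T^{n-4}$ extends to $\bar M$, because the target is aspherical. By Example~\ref{ex3}, $\bar M$ is SYS at infinity. A complete metric with $\Sc\ge0$ on $M$ would lift to $\bar M$ and contradict Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $Y'$ be a finite cover of $Y$. Every class in $H_2(Y')$ has the form $[Y']\frown\beta$. By Theorem~\ref{main}, applied to the double of $Y\times[0,\infty)$, every such class is toral. Gabai proved that the Thurston norm can be computed with singular surfaces \cite[Corollary 6.18]{Ga}, so it vanishes.

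Suppose now that $Y$ is nonpositively curved. By the work of Agol, Wise, Przytycki--Wise and Liu, some finite cover of $Y$ fibers over the circle; see \cite{AFW}. A fiber realizes the Thurston norm of its class. If this norm vanishes, then the fiber is a torus, since $Y$ is aspherical. In that case $\pi_1(Y)$ is virtually solvable, and $Y$ is flat \cite{Yau}. Conversely, if $g_Y$ is flat, then $dr^2+r^{1/2}g_Y$ is complete on $Y\times[1,\infty)$ and has scalar curvature $3/(4r^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The product of two cylinders is $\T^2\times\R^2$, which has a complete PSC metric. If one factor is a plane, then $S_1\times S_2$ is a product of three connected open manifolds, and every such product has a complete UPSC metric \cite{CJJ}.

In the remaining cases we may assume that $S_1$ is not a plane and that $\chi(S_2)<0$. After passing to a double cover if necessary, $S_1$ has at least two ends. It then has a proper map of degree one to $S^1\times\R$. Now $\R\times S_2$ is the interior of a handlebody of genus $1-\chi(S_2)\ge2$. So $S^1\times\R\times S_2$ has an end of the form $S^1\times\Sigma\times[0,\infty)$, and it is SYS at infinity. The conclusion follows from Example~\ref{ex2} and Theorem~\ref{main}.
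\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

\bibitem{BS} H. Bray and D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, Comm. Anal. Geom. \textbf{31} (2023).

\bibitem{CRZ} S. Cecchini, D. R\"ade and R. Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. \textbf{16} (2023), 855--876.

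\bibitem{CJJ} L. Chen, K. Jin and M. Jovanovic, \emph{Positive scalar curvature on products of noncompact manifolds}, arXiv:2609.30685.

\bibitem{Chen} S. Chen, \emph{Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

\bibitem{CLX} O. Chodosh, Y. Lai and K. Xu, \emph{3-Manifolds with positive scalar curvature and bounded geometry}, preprint, 2025.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024), 707--740.

\bibitem{CL2} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. \textbf{233} (2024), 1--31.

\bibitem{CMM} O. Chodosh, D. M\'aximo and A. Mukherjee, \emph{Complete Riemannian 4-manifolds with uniformly positive scalar curvature}, arXiv:2407.05574.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Fixed point free involutions and equivariant maps II}, Trans. Amer. Math. Soc. \textbf{105} (1962), 222--228.

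\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023, 1--514.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{HKK} S. Hirsch, D. Kazaras and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. \textbf{122} (2022), 223--258.

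\bibitem{Lott} J. Lott, \emph{Remark about scalar curvature on certain noncompact manifolds}, arXiv:2601.02726.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. \textbf{112} (1980), 441--484.

\bibitem{MW} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023), 2215--2242.

\bibitem{RS} J. Rosenberg and S. Stolz, \emph{Manifolds of positive scalar curvature}, in Algebraic Topology and Its Applications, MSRI Publ. 27, Springer, 1994, 241--267.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SWWZ} Y. Shi, J. Wang, R. Wu and J. Zhu, \emph{On open manifolds admitting no complete metric with positive scalar curvature}, arXiv:2404.01660.

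\bibitem{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{Yau} S.-T. Yau, \emph{On the fundamental group of compact manifolds of non-positive curvature}, Ann. of Math. \textbf{93} (1971), 579--585.

\end{thebibliography}
\end{document}
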